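\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{obs}{Observation}

\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\win}{i^\star}
\newcommand{\sw}{\hat s^\star}

\title{Two Cases Suffice for Polylogarithmic Approximations:\\ Scheduling Beyond Obvious Strategyproofness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an obviously strategyproof (OSP) mechanism, an agent can check that honesty is optimal by comparing a worst case with a best case, once. This simplicity is expensive. Without monitoring, OSP mechanisms for scheduling on $n$ related machines cannot beat the trivial approximation ratio $n$, although strategyproof mechanisms can be optimal.

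We show that this barrier disappears as soon as agents can tell two cases apart. We give a deterministic $O(\log^3 n\log\log n)$-approximate mechanism in which an agent only has to consider whether her current contract will be executed or cancelled. With $O(\log n)$ cases we obtain a constant ratio in polynomial time. Conversely, if idle machines are not paid, then ratio $\rho$ with $k$ cases requires $k\rho^2=\Omega(\log n/\log\log n)$. Facility location behaves in the opposite way: for every finite $k$ the best deterministic ratio is $n-1$, even with money.
\end{abstract}

\section{Introduction}
A truthful mechanism is useful only if its participants realize that it is truthful. \citet{Li17} made this requirement precise. A mechanism is Obviously Strategy-Proof (OSP) if, whenever an agent moves, the worst that can follow from honesty is at least as good as the best that can follow from a lie. Such an agent never needs to reason case by case about what the others will do.

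\citet{FV17} asked what this costs in terms of approximation, and took scheduling on related machines and facility location as test problems. Both have optimal strategyproof mechanisms \citep{AT01,Mou80}, and the former has a deterministic truthful PTAS \citep{CK13}. They proved lower bounds of $2$ and $n-1$, respectively, for OSP mechanisms, and recovered the optimum by letting the designer monitor the agents' costs. The bound for scheduling was later raised to $\sqrt n$ \citep{FMPV19} and finally to $n$ \citep{FV23}. Hence no OSP mechanism improves on giving all jobs to the fastest machine.

Monitoring is often unavailable, while real agents can handle a little contingent reasoning. It is then natural to ask how much reasoning a good approximation needs. \citet{FV22} posed this question for the same two problems. In their lookahead model, the contingencies that an agent can distinguish are tied to the moves of the next agents to play. They found that good approximations need many contingencies, and concluded that OSP is not too restrictive as far as approximation is concerned.

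A more direct measure counts the cases in the agent's argument, whatever those cases are. Comparing worst and best outcomes within each cell of a partition goes back to \citet{ZL17}. The number of cells needed is the measure of \citet{MNO26}, who determine it for multi-unit Vickrey auctions. Related measures are due to \citet{CW22} and \citet{NS23}. We call a mechanism \emph{$k$-case OSP} if $k$ cells always suffice, so that $k=1$ is OSP. To our knowledge, the approximation guarantees of these mechanisms have not been studied for any $k\ge2$.

\subsection{Our Contribution}
Our main result is that a single case distinction gives an exponential improvement for machine scheduling. There is a deterministic $2$-case OSP mechanism with ratio $O(\log^3n\log\log n)$ (Theorem~\ref{thm:team}). It works for arbitrary indivisible jobs and unbounded speeds, and uses neither monitoring nor priors. The mechanism is a descending clock auction with cancellable contracts. A machine that quits before the last one knows that either the contract she holds is executed, or she gets no work and no money. The mechanism consults a table whose existence we prove with the Lov\'asz Local Lemma, so we do not claim that it is efficient. Drawing the table at random gives a polynomial-time randomized version.

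We next give a deterministic polynomial-time mechanism with constant ratio that is $O(\log n)$-case OSP (Theorem~\ref{thm:block}). Both mechanisms are \emph{normalized}, that is, idle machines receive no payment. For normalized mechanisms we prove that $k$ cases and ratio $\rho$ require $k\rho^2=\Omega(\log n/\log\log n)$, whatever the queries and their order (Theorem~\ref{thm:lower}). In this class, therefore, the best ratio is $n$ for $k=1$ and $\log^{\Theta(1)}n$ for every constant $k\geq2$. The number of cases needed for a constant ratio is $\log n$, up to a factor $O(\log\log n)$.

For facility location we show that no finite number of cases helps. The ratio $n-1$ of a dictatorship remains optimal for every $k$, with arbitrary payments (Theorem~\ref{thm:facility}). The two problems, which are equally hard for OSP mechanisms, thus separate at $k=2$.

We borrow several ideas. Our auction format relaxes the clock auctions of \citet{MS20}, in which a bidder who quits has only one possible outcome. The table solves a hat-guessing puzzle. The link between such puzzles and deterministic auctions is due to \citet{AFGHIS11}, and our probabilistic solution is in the spirit of \citet{BNW15}. The second mechanism rounds speeds and favors the fastest machine, as in \citet{AAS07}, and lets machines accumulate jobs in the manner of clinching \citep{Aus04}. The bound for facility location starts from the first-divergence argument of \citet{FV17}.

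\section{Preliminaries}
\paragraph{Mechanisms and Strategyproofness.}
There are $n\ge2$ agents, and agent $i$ has a private type $t_i\in D_i$. A deterministic mechanism $\M$ is a rooted tree. Each node $u$ has a product set $D^u=D^u_1\times\dots\times D^u_n$ of \emph{compatible} profiles, and all profiles are compatible with the root. An internal node $u$ queries one agent $i$, whose possible answers partition $D_i^u$ among the children of $u$. Two types in different parts \emph{diverge} at $u$. Every profile $\tv$ reaches a leaf after finitely many queries. The leaf gives the outcome $\M(\tv)$, consisting of a solution and a payment to each agent.

We write $c_i(t_i,\M(\tv'))$ for the cost of the solution to type $t_i$ minus the payment to $i$. Utility is the negative of this quantity. The mechanism is \emph{strategyproof} if $c_i(t_i,\M(t_i,\tv_{-i}))\le c_i(t_i,\M(t_i',\tv_{-i}))$ always holds. It satisfies \emph{voluntary participation} if truthful agents have non-negative utility.

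\paragraph{Obvious Strategyproofness with $k$ Cases.}
We say that $\M$ is \emph{$k$-case OSP} if the following holds for every node $u$, with queried agent $i$, and all types $t_i,t_i'$ that diverge at $u$. The set $D^u_{-i}$ can be partitioned into at most $k$ \emph{cases} such that
\[
c_i(t_i,\M(t_i,\tv_{-i}))\le c_i(t_i,\M(t'_i,\tv'_{-i}))\qquad\text{whenever $\tv_{-i}$ and $\tv'_{-i}$ lie in the same case.}
\]
For $k=1$ this is OSP as defined in \citet{FV17,FV23}. For every $k$ the property implies strategyproofness, and it is preserved when the domains are restricted.

This is the $k$-framing ex-post equilibrium of \citet{MNO26}, stated for deviations that mimic a type. Our lower bounds use only such deviations. In our mechanisms the partition depends on $u$ alone, so it works against every deviation, adaptive or not. Note that for $k\ge2$ the notion is an ex-post one: the other agents may have any types, but they answer according to those types.

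\paragraph{Machine Scheduling.}
There are $m$ jobs with known positive lengths. The \emph{volume} of a set of jobs is their total length. Agent $i$ owns a machine whose speed $s_i\in[1,\infty)$ is her type. (Any finite set of speeds fits in this domain after rescaling, so the bound of $n$ in \citet{FV23} applies.) A schedule assigns each job to exactly one machine. A machine with load $x_i$ has cost $x_i/s_i$. The makespan is $\max_ix_i/s_i$ and $\opt$ is its minimum. A mechanism is \emph{$\rho$-approximate} if its makespan is always at most $\rho\cdot\opt$. It is \emph{normalized} if machines with no load have payment zero.

\paragraph{Facility Location.}
The type of an agent is a point on the line, a solution is a point where a facility is built, and the cost of an agent is her distance from it. The objective is the sum of these distances.

\medskip\noindent Logarithms are to base $2$, and $H_n=1+\frac12+\dots+\frac1n$.

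\section{A General Positive Result}
Both our mechanisms have the following format, with an integer parameter $\mu\ge2$. Initially all machines are \emph{active}. In round $b=1,2,\dots$ the active machines are asked, in order of index, whether their speed is at least $\mu^b$. A machine that answers no \emph{quits}. The queries end when everybody has quit. The last machine to quit is the \emph{winner} $\win$.

The queries reveal the \emph{exponents} $a_i=\lfloor\log_\mu s_i\rfloor$. We write $\hat s_i=\mu^{a_i}$ for the rounded speeds, $\sw$ for that of the winner, and $A_b=\{i:a_i\ge b\}$. The schedule is a function of the exponents. With the other exponents fixed, let $x_i(a)$ be the load of $i$ when her exponent is $a$, and let $x_i(-1)=0$. The schedule is \emph{monotone} if $x_i(\cdot)$ is always non-decreasing. As in \citet{AT01}, the payment is
\begin{equation}\label{eq:pay}
p_i=\sum_{a=0}^{a_i}\mu^{-a}\bigl(x_i(a)-x_i(a-1)\bigr).
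\end{equation}
We call this a \emph{clock mechanism}. An \emph{exit} of a node is a pair (load, payment) that the queried machine can end up with if she quits there. If no other machine is active, there is only one exit.

\begin{theorem}\label{thm:general}
A clock mechanism with a monotone schedule and at most $k$ exits per node is $k$-case OSP, is normalized, and satisfies voluntary participation.
\end{theorem}
\begin{proof}
By acting with exponent $a'$, machine $i$ gets utility $\sum_{a\le a'}(\mu^{-a}-1/s_i)(x_i(a)-x_i(a-1))$. The terms with $a\le a_i$ are non-negative and the others are non-positive. This gives strategyproofness and voluntary participation. Normalization follows from \eqref{eq:pay} and monotonicity.

At a node that queries $i$, group the profiles of the others by the exit they lead to. Consider the case of exit $(x,p)$. Quitting gives utility exactly $p-x/s_i$ throughout this case. If quitting is truthful, then by strategyproofness no lie gives more at any profile of the case. If quitting is a lie, then by strategyproofness the truth gives at least as much at every profile of the case.
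\end{proof}

\section{Machine Scheduling}
We start with the limits of few cases. Slow machines may be needed for many different values of the optimum, and the right value is revealed only when a very fast machine is found. By monotonicity, work that a machine would get if she were slow also affects her utility when she is fast. Each such value then costs her a separate case.

\begin{theorem}\label{thm:lower}
Every normalized $k$-case OSP mechanism that is $\rho$-approximate for machine scheduling satisfies $k\rho^2=\Omega(\log n/\log\log n)$. This holds even if all speeds are powers of two in $[1,n^2]$.
\end{theorem}
\begin{proof}
We may assume that $n$ is large and $\rho\le\log n$. Let $D$ be a power of two with $\log^3n\le D<2\log^3n$. Let $K$ be the largest integer with $N:=D^{3K+6}\le n$, so that $K=\Theta(\log n/\log\log n)$. Define
\[
\sigma_h=D^{K+h},\quad n_h=N/D^{3h}\quad(1\le h\le K+1),\qquad y_h=n_h\sigma_h/D\quad(1\le h\le K).
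\]
Then $\sigma_{K+1}<y_K<\dots<y_1\le n^2$. Let $Y=\{\sigma_{K+1},y_1,\dots,y_K\}$. For $h\le K$ there are $n_h$ jobs of \emph{class} $h$, each of length $D^h\sigma_h$.

Draw a profile $\s$ as follows. Each of the first $N$ machines independently has speed $\sigma_h$ with probability $D^{-3h}$, for $h\le K+1$, and speed $1$ otherwise. The other machines have speed $1$. Call $\s$ \emph{typical} if, for every $h$, between $n_h/2$ and $2n_h$ machines have speed $\sigma_h$. Since $n_h\ge D^3$, Chernoff bounds show that $\s$ is typical with probability $1-o(1)$.

A typical profile has $\opt\le2D^K$. If in a typical profile we change one speed to $y_h$, and possibly one more speed arbitrarily, then
\begin{equation}\label{eq:opt}
\opt\le4D^h.
\end{equation}
Indeed, each class $h'\le h$ can be spread over $n_{h'}/4$ machines of speed $\sigma_{h'}$. The classes above $h$ have volume at most $2D^hy_h$ and can go to the machine of speed $y_h$.

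For $h\le K$, call a pair of machines $(i,e)$ \emph{$h$-marked} in $\s$ if:
\begin{enumerate}
\item[(a)] $\s$ is typical, $s_i=\sigma_h$ and $s_e=\sigma_{K+1}$;
\item[(b)] if the speed of $e$ is changed to $y_h$, then $i$ receives a job of class $h$;
\item[(c)] on the path of $\s$ there is a node that queries $i$, where $\sigma_h$ diverges from some speed in $Y$, and where all speeds in $Y$ are still compatible for $e$.
\end{enumerate}

\begin{claim}\label{cl:few}
Fix $i$, $e$ and $\s_{-i}$. There are at most $k$ values $h$ such that $(i,e)$ is $h$-marked in $(\sigma_h,\s_{-i})$.
\end{claim}
\begin{proof}
Let $\Lambda$ be the set of these values, assumed non-empty, and let $\sigma=\sigma_{\max\Lambda}$. By (c), there is a node $u$ at which $\sigma$ diverges from some $y\in Y$ and at which all of $Y$ is compatible for $e$. For $h\in\Lambda$, let $\omega_h$ be $\s_{-i}$ with the speed of $e$ changed to $y_h$. All the $\omega_h$ are compatible with $u$.

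Fix $h\in\Lambda$. Let $x(s)$ and $U(s)$ be the truthful load and utility of $i$ with speed $s$ against $\omega_h$. By \eqref{eq:opt}, $x(s)\le4\rho D^hs$. Every job has length at least $D^{K+2}$, so $x(1)=0$. Normalization and strategyproofness then give $U(1)=0$ and $U\ge0$. Strategyproofness also gives $U(s/2)\ge U(s)-x(s)/s$. Summing over the powers of two up to $y\le n^2$, we get
\[
U(y)\le8\rho D^h\log n .
\]
On the other hand, $x$ is non-decreasing and $U(\sigma)\ge U(\sigma_h)+(1/\sigma_h-1/\sigma)x(\sigma_h)$, again by strategyproofness. So a machine of speed $y$ that mimics $\sigma$ has utility
\[
U(\sigma)+\Bigl(\frac1\sigma-\frac1y\Bigr)x(\sigma)\ge\Bigl(\frac1{\sigma_h}-\frac1y\Bigr)x(\sigma_h)\ge\frac{D^h}{2},
\]
where the last step uses (b). Since $D>16\rho\log n$, for $h<h'$ in $\Lambda$ the lie against $\omega_{h'}$ is strictly better than the truth against $\omega_h$. Hence the $\omega_h$ lie in distinct cases.
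\end{proof}

\begin{claim}\label{cl:many}
For every $h\le K$, the expected number of $h$-marked pairs is at least $n_hn_{K+1}/(2^{12}\rho^2)$.
\end{claim}
\begin{proof}
Let $W$ be the set of machines with speed $\sigma_h$ or $\sigma_{K+1}$. A machine of $W$ is \emph{resolved} at the first node on the path of $\s$ where two of her speeds in $Y\cup\{\sigma_h\}$ diverge.

If $\s$ is typical, every machine of $W$ is resolved. Otherwise, changing her speed to $y_1$ would not change the schedule. After this change the makespan is at most $4\rho D$ by \eqref{eq:opt}, while a job of class $K$ takes time at least $D^{K-1}$ on any other machine. So she gets all $D^6$ jobs of class $K$. Under $\s$ they take her time at least $D^{K+5}>\rho\cdot\opt$, a contradiction.

List the machines of $W$ in the order in which they are resolved, followed by any unresolved ones in order of index. Condition on $W$ and on the speeds outside $W$. Until a machine is resolved, her answers do not depend on which of the two speeds she has. So each entry of the list is determined by the speeds of the earlier entries. The speeds along the list are therefore independent, and each equals $\sigma_{K+1}$ with probability at least $n_{K+1}/(2n_h)$. Call the last $\lfloor n_h/(16\rho)\rfloor$ entries \emph{late}. By a Chernoff bound, with probability at least $1/2$ the profile is typical and at least $n_{K+1}/(128\rho)$ late machines have speed $\sigma_{K+1}$.

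In this event, let $e$ be one of these machines and change her speed to $y_h$. The makespan is now at most $4\rho D^h$, so no machine slower than $\sigma_h$ gets a job of class $h$. The machines faster than $\sigma_h$ have total speed at most $y_h+\sum_{h'>h}2n_{h'}\sigma_{h'}\le2n_h\sigma_h/D$. Hence they get at most $8\rho n_h/D\le n_h/2$ jobs of class $h$. A machine of speed $\sigma_h$ gets at most $4\rho$ such jobs, so at least $n_h/(8\rho)$ machines $i$ of speed $\sigma_h$ satisfy (b). At least $n_h/(16\rho)$ of them are not late. Each of these is resolved before $e$, which gives (c). Multiplying the three bounds proves the claim.
\end{proof}

For distinct $i,e\le N$, let $q_h(i,e)$ be the probability that $(i,e)$ is $h$-marked, given $s_i=\sigma_h$ and $s_e=\sigma_{K+1}$. The remaining speeds have the same distribution for all $h$, so Claim~\ref{cl:few} gives $\sum_hq_h(i,e)\le k$. The conditioning event has probability $n_hn_{K+1}/N^2$, so Claim~\ref{cl:many} gives $\sum_{i\ne e}q_h(i,e)\ge N^2/(2^{12}\rho^2)$. Summing over $h$ yields $k\rho^2\ge K/2^{12}$.
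\end{proof}

\subsection{Two Cases: The Team Mechanism}
We now prove our main result.

\begin{theorem}\label{thm:team}
There is a deterministic $O(\log^3n\log\log n)$-approximate mechanism for machine scheduling that is $2$-case OSP, is normalized, and satisfies voluntary participation.
\end{theorem}

To have only two exits, we let a machine hold one contract at a time. To have monotonicity, we make the cancellation of her contract independent of when she quits. These requirements conflict with approximation. We must cancel the contracts of machines that are still active, in order to offer them larger ones, and we must keep enough contracts of machines that have quit. We therefore give each bundle of jobs to a team of machines, any of which can run it. Members are released one at a time, by looking only at the machines outside the team.

Let $\mu=2$ and $g=\lfloor\log n\rfloor+1$, and let $L$ be the smallest power of two with $L\ge24g^2\ln g$. Number the jobs by non-increasing length, and let $r_b=|A_b|$. The \emph{width} $w_j(b)$ of job $j$ in round $b$ is the largest power of two not exceeding $\min\{j,r_b\}$. It is non-increasing in $b$.

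A \emph{team} has a \emph{bundle} of jobs, a \emph{grade} $G$ and a \emph{roster} $R$ of $g$ machines, all fixed when it is formed. Its \emph{holders} are the machines of $R$ that have not been released. A holder who quits remains a holder. In round $b$, a machine is \emph{free} if she is in $A_b$ and is not a holder of any existing team. The mechanism uses a fixed \emph{table}, which maps each tuple $(b,R,A_0\setminus R,\dots,A_b\setminus R)$ to an ordering of $R$.

The \emph{team mechanism} does the following for each $b=0,1,\dots$ with $A_b\ne\emptyset$, as soon as $A_b$ is known.
\begin{enumerate}
\item Dissolve every team with $\max\{g,|A_b\setminus R|\}\cdot2^b>G$.
\item In every remaining team with $A_b\setminus R\neq\emptyset$, release the holder that comes first in the ordering given by the table.
\item For each power of two $w$ with $L\le w\le r_b$, take the jobs of width $w$ that are in no team and deal them cyclically, in order of index, into $w/L$ bundles. For each non-empty bundle form a team of grade $w2^b$ from the first $g$ free machines. If there are not enough free machines for all these teams, there is a \emph{shortage} and no team is formed in this round.
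\end{enumerate}
At the end, the bundle of each existing team goes to its holder of lowest index. The \emph{leftover} jobs, which are in no team, go to the winner.

A team formed in round $a$ has grade at most $n2^a$. Hence
\begin{equation}\label{eq:age}
\text{a team formed in round $a$ survives round $b$ only if } b-a\le g-1 .
\end{equation}
In particular every team keeps at least one holder, and the schedule is well defined.

\begin{lemma}\label{lem:team-ic}
For every table, the team mechanism is monotone and has at most two exits per node.
\end{lemma}
\begin{proof}
Fix $i$ and the other exponents, and let $b^\star$ be the largest of them. Call \emph{run $a$} the execution with $a_i=a$. Runs $a<a'$ coincide up to the end of round $a$.

Consider first $a\le b^\star$. All these runs end with round $b^\star$. In run $a$, machine $i$ joins exactly the teams that she joins in run $b^\star$ up to round $a$. The fate of such a team in steps 1 and 2 depends only on the sets $A_b\setminus R$. Since $i\in R$, it is the same in both runs. At the end of run $b^\star$, machine $i$ is a holder of at most one team. If she is its holder of lowest index, let $v$ be the volume of its bundle and $\theta$ the round in which it was formed. Otherwise let $v=\theta=0$. Then the load that $i$ receives as a holder in run $a$ is $0$ for $a<\theta$, and $v$ for $\theta\le a\le b^\star$. She can be the winner only if $a\ge b^\star$. So $x_i$ is non-decreasing up to $b^\star$.

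In a round $b>b^\star$ we have $A_b=\{i\}$. No team is formed, and no holder is released from a team whose roster contains $i$. The jobs of dissolved teams become leftover and go to $i$. Her set of jobs can therefore only grow, which proves monotonicity.

Now let $i$ quit in round $b$ while another machine is active. She is then not the winner in any run $a\le b-1$. By \eqref{eq:pay}, her exit is $(0,0)$ or $(v,2^{-\theta}v)$. In the latter event, $v$ and $\theta$ belong to the team of which she is a holder at the end of round $b-1$. That team is determined by the node.
\end{proof}

\begin{lemma}\label{lem:team-apx}
If no shortage occurs, the makespan is at most $24LH_n\cdot\opt$.
\end{lemma}
\begin{proof}
Let $P_j$ be the volume of the jobs $1,\dots,j$. Let $M_j=\max_bw_j(b)2^b$, over the rounds with $A_b\neq\emptyset$. For $q\le\min\{j,n\}$, if the $q$-th fastest machine has exponent $b$, then $w_j(b)\ge q/2$. So her speed is less than $2^{b+1}\le4M_j/q$. The first $j$ jobs use at most $j$ machines in an optimal schedule, and hence
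\begin{equation}\label{eq:prefix}
P_j\le4H_nM_j\cdot\opt .
\end{equation}

We claim that if job $j$ is in a team of grade $G$ at the end of round $b$, then
\begin{equation}\label{eq:grade}
w_j(a)2^a\le2G\qquad\text{for all }a\le b .
\end{equation}
We use induction on $b$. If the team was formed earlier, it survived step 1, so $w_j(b)\le|A_b\setminus R|+g\le2G/2^b$. If it is new, then $G=w_j(b)2^b$. In that event, for $b>0$ we have $w_j(b-1)\ge L$. So $j$ was in a team, of grade $G'$ say, that was dissolved in round $b$. Since $r_b\ge L\ge g$, step 1 gives $G'<r_b2^b$. Also $G'\le j2^b$, and $G'$ is a power of two. Hence $G'\le G$, and \eqref{eq:grade} follows.

Consider a team that exists at the end, formed in round $a$ with grade $G=w2^a$. Let $j$ be the last job of its bundle. The first job of the bundle has index at least $w$, so its length is at most $P_j/w$. Every other job of the bundle is the shortest of the $w/L$ jobs dealt since the previous one. So the volume of the bundle is at most $P_j/w+LP_j/w\le2LP_j/w$. Every holder has speed at least $2^a$, and $M_j\le2G$ by \eqref{eq:grade}. By \eqref{eq:prefix}, the bundle takes time at most $2LP_j/G\le16LH_n\cdot\opt$.

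Finally, let $j$ be the last leftover job, if there is one. We show that $M_j\le2L\sw$. This is clear if $w_j(0)<L$. Otherwise, let $b$ be the last round at whose end $j$ is in a team, and let $G$ be its grade. The team is dissolved in round $b+1$ and $j$ gets no new team. Since $j\ge L$, this means that $r_{b+1}<L$, and step 1 gives $G<L2^{b+1}\le L\sw$. The terms of $M_j$ up to round $b$ are at most $2G$ by \eqref{eq:grade}, and the later ones are less than $L\sw$. By \eqref{eq:prefix}, the leftover jobs take the winner time at most $P_j/\sw\le8LH_n\cdot\opt$.

Each machine runs at most one bundle, so the lemma follows.
\end{proof}

It remains to choose the table. We use the symmetric Local Lemma \citep{AS16}. Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d$ of the others. If $ep(d+1)\le1$, then with positive probability none of them occurs.

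\begin{lemma}\label{lem:table}
There is a table for which no shortage occurs on any profile.
\end{lemma}
\begin{proof}
Step 3 needs no machines if $r_b<L$. Otherwise it needs fewer than $2gr_b/L\le r_b/(2g)$. In round $0$ all machines are free. Let $b\ge1$, suppose that the entries for the earlier rounds are fixed, and draw the entries for round $b$ independently and uniformly at random.

Fix a \emph{history} $(A_0,\dots,A_b)$ with $r_b\ge L$. It determines the teams and their holders after step 1 of round $b$. These teams have distinct rosters, because a team is formed from free machines and every older team has a holder. As $r_b>g$, each team releases a holder, and these choices are uniform and independent. Every machine of $A_b$ is either free already or released with probability at least $1/g$. So the number of free machines after step 2 is a sum of independent indicators with mean at least $r_b/g$. By a Chernoff bound, the event that it is less than $r_b/(2g)$ has probability at most
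\[
p=e^{-L/(8g)}\le g^{-3g}.
\]

This event depends on at most $n$ entries. The histories that consult a given entry agree outside its roster $R$. By \eqref{eq:age}, in each of them every machine of $R$ belongs to $A_a$ for some $a\ge b-g+1$. This leaves at most $g$ possibilities for each machine of $R$, so at most $g^g$ histories consult the entry. Hence we can take $d+1\le ng^g$. Since $n<2^g$ and $g\ge2$, we have $ep(d+1)\le e\,2^gg^{-2g}\le1$. So some choice of the entries for round $b$ avoids all these events. We fix it and go on to the next round.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:team}]
Use the table of Lemma~\ref{lem:table}. The incentive properties follow from Lemma~\ref{lem:team-ic} and Theorem~\ref{thm:general}. The ratio follows from Lemma~\ref{lem:team-apx}, since $L=O(\log^2n\log\log n)$.
\end{proof}

The entries needed for each round can be found by exhaustive search. Alternatively, each entry can be drawn at random when it is first needed. This takes polynomial time, and the mechanism is $2$-case OSP for every outcome of the coins. On each profile, the bound of Lemma~\ref{lem:team-apx} then fails with probability at most $g^{-3g}=n^{-\Omega(\log\log n)}$ times the number of rounds.

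\subsection{Logarithmically Many Cases: The Block Mechanism}
We next show that, for constant $\rho$, Theorem~\ref{thm:lower} is tight up to a factor $O(\log\log n)$. We do not optimize the constants.

\begin{theorem}\label{thm:block}
There is a deterministic polynomial-time $O(1)$-approximate mechanism for machine scheduling that is $O(\log n)$-case OSP, is normalized, and satisfies voluntary participation.
\end{theorem}

Let $\mu=256$. This time, number the jobs by non-decreasing length, and let $J$ be their volume. For each power of two $z$, possibly with negative exponent, we define a list $\B_z$ of \emph{blocks} of consecutive jobs. If $z<J/n^2$, then $\B_z$ is empty. Otherwise, scan the blocks of $\B_{z/2}$ and then, one by one, the other jobs of length at most $z$. Merge these items, closing a block whenever its volume reaches $z$. Any remainder joins the last closed block, or forms the only block if none was closed.

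By induction, each block of $\B_z$ has volume at most $4z$. If there are at least two blocks, each has volume at least $z$. Each block of $\B_z$ lies inside a block of $\B_{z'}$ for all $z'\ge z$.

Jobs are handed out in order, and a \emph{pointer} $q$, initially $0$, counts those handed out so far. The \emph{current block} of $\B_z$ is the one that contains job $\max\{q,1\}$. A \emph{step of size $z$} hands out the rest of the current block of $\B_z$ and all of the next block, if there is one. If $\B_z$ is empty, it does nothing. Steps are always made in non-decreasing order of size, so the current block is well defined.

\begin{obs}\label{obs:steps}
\emph{(i)} Inserting or enlarging steps never decreases the final pointer. \emph{(ii)} A step of size $z$ hands out volume at most $8z$. It hands out at least $z$, or else it leaves no job of $\B_z$ behind. \emph{(iii)} A step of size $16z$ goes at least as far as two consecutive steps of size at most $z$.
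\end{obs}
\begin{proof}
A step moves $q$ to the second block end that is at least $q$, or to the last block end if there is no such point. This map is non-decreasing in $q$, and also in $z$ because blocks are nested. This gives (i). The bounds on the volume of blocks give (ii), and (iii) follows from (ii).
\end{proof}

A \emph{level} $T$ is a power of two. The \emph{block mechanism} computes its schedule as follows.
\begin{enumerate}
\item At level $T$, each machine $i\ne\win$ makes one step of size $T\mu^a$ for each $a=0,\dots,a_i$. These \emph{regular} steps are made in order of size, with ties broken by index. Then the winner makes one final step of size $Z=16T\sw$. The level \emph{succeeds} if all jobs are handed out.
\item Choose the smallest successful level. Each machine gets the jobs handed out by her steps, except that the whole last block of $\B_Z$ goes to the winner.
\end{enumerate}
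Success is monotone in $T$ by Observation~\ref{obs:steps}. A level fails if $Z<J/n^2$ and succeeds if $Z\ge J$. So the chosen level has $Z<2J$ and is found in polynomial time. At that level,
\begin{equation}\label{eq:loads}
x_i\le16T\hat s_i\ \text{ for } i\ne\win,\qquad\min\{Z,J\}\le x_{\win}\le8Z .
\end{equation}

\begin{lemma}\label{lem:block-apx}
The block mechanism is $2^{16}$-approximate.
\end{lemma}
\begin{proof}
Take an optimal schedule for the rounded speeds. Its makespan is at most $\mu\cdot\opt$. We show that every level $T$ that is at least this makespan succeeds. The chosen level is then less than $2\mu\cdot\opt$, and by \eqref{eq:loads} the makespan is at most $128$ times the chosen level.

Both $J/n$ and the longest job are at most $T\sw$, so $\B_Z$ covers all jobs. Call a step \emph{short} if it hands out less than its size. Suppose that $T$ fails. Then the final step is not short. Let $z$ be the size of the last short step, or $z=0$ if there is none. The steps after it hand out volume at least $V+16T\sw$, where $V$ is the sum of $T\hat s_i$ over the machines $i\ne\win$ with $T\hat s_i>z$.

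If $z\ge J/n^2$, only jobs longer than $z$ remained after that step. The optimal schedule places these on machines with $T\hat s_i>z$, so their volume is at most $V+T\sw$. If $z<J/n^2$, the machines with $T\hat s_i\le z$ carry at most $nz\le T\sw$ in the optimal schedule, so $J\le V+2T\sw$. Both are contradictions.
\end{proof}

\begin{lemma}\label{lem:block-mon}
The block mechanism is monotone.
\end{lemma}
\begin{proof}
Raise the rounded speed of $i$ from $\sigma$ to $\mu\sigma$. Let $T,Z$ and $T',Z'$ be the chosen level and final step before and after. The sequence of step sizes depends only on the multiset of speeds, so $T'\le T$ by Observation~\ref{obs:steps}(i).

Suppose first that $\sigma$ was the largest rounded speed. Then $i$ is the new winner, and the sizes of the regular steps at each level are unchanged. Level $\mu T'$ succeeded before the change, since it had final step $Z'$ and larger regular steps. So $T\le\mu T'$, that is, $Z\le Z'$. If $i$ was not the winner before, then by \eqref{eq:loads} her old load is at most $\min\{Z,J\}$, and her new load is at least this. If she was the winner, note that the winner gets the jobs left by the regular steps together with the last block. Both sets can only grow, as $T'\le T$ and $Z'\ge Z$.

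Suppose now that $\sigma$ was not the largest rounded speed. Then the sequence at level $T'$ gains one regular step, of size $y=T'\mu\sigma$. Merging it with the following step by Observation~\ref{obs:steps}(iii) shows that level $16T'$ succeeded before the change. So $T\le16T'$ and $y\ge16T\sigma$. By \eqref{eq:loads}, the old load of $i$ is at most $\min\{y,J\}$. If $i$ becomes the winner we are done, since $Z'\ge y$. If she does not and $T'=T$, her earlier steps give her the same jobs as before.

In the remaining case $T'<T$, so level $T'$ succeeds only because of the new step. Let $q$ be the pointer before this step. Then $\B_y$ has a block $B$ after the current one. Otherwise the step would not change the current block of any $\B_z$ with $z\ge y$, and the following step would end in the same place without it. Moreover, $B$ does not lie in the last block of $\B_{Z'}$. Otherwise the current block of $q$ in $\B_{Z'}$ would be one of the last two, and the final step would succeed from $q$. So $i$ receives all of $B$, whose volume is at least $y$.
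\end{proof}

By \eqref{eq:pay}, the payment of a machine depends on her loads at all lower speeds. The nesting of the blocks keeps the number of such load sequences small.

\begin{lemma}\label{lem:block-exits}
The block mechanism has $O(\log n)$ exits per node.
\end{lemma}
\begin{proof}
Consider a node of round $b+1$ that queries $i$ while another machine is active, and let $\sigma=\mu^b$. We count the sequences $(x_i(0),\dots,x_i(b))$ over all compatible profiles of the others. For each such profile, the winner is the same machine $\win\ne i$ for all exponents $a\le b$ of $i$. Let $T_a$ be the level chosen when $a_i=a$.

For a level $T$, let $q_a(T)$ be the pointer after the regular steps of size at most $T\sigma$ when $a_i=a$. The node determines $q_a(T)$, because it determines the number of steps of each such size. The later steps do not depend on $a$. So the success of $T$ depends on $a$ only through the current block of $q_a(T)$ in $\B_{T\sigma}$. (If $\B_{T\sigma}$ is empty, it does not depend on $a$ at all.)

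We claim that the positions of this block for $a=0$ and $a=b$ differ by at most two. Compare the two executions, one step size $z$ at a time. Suppose that their positions in $\B_z$ differ by at most one before the steps of size $z$. Each step advances the position by one until the last block is reached, and the numbers of steps differ by at most one. So afterwards the positions differ by at most two. The pointers then lie within three consecutive blocks, of volume at most $12z<\mu z$. Hence their positions in $\B_{\mu z}$ differ by at most one, and the claim follows by induction.

The claim has two consequences. First, two extra steps of size $T\sigma$ take $q_0(T)$ at least to $q_b(T)$. Applying Observation~\ref{obs:steps}(iii) twice, we get $T_b\le T_a\le256T_b$ for all $a\le b$. Second, $q_a(T)$ is non-decreasing in $a$, so for each level $T\ge T_b$ the least $a$ for which $T$ succeeds is one of at most three values, determined by the node and $T$. Hence, given $T_b$, there are at most $3^8$ sequences $(T_0,\dots,T_b)$.

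We may ignore the all-zero sequence of loads. Then $T_a\sigma\ge J/n^2$ for some $a$, and so
\[
J/(256n^2)\le T_b\sigma\le T_b\sw<J/8 .
\]
This leaves $O(\log n)$ values for $T_b$ and $O(\log n)$ values for $\sw$.

The jobs handed out by the steps of $i$ are determined by the node, by $a$ and $T_a$, and by whether $\win<i$. This gives $O(\log n)$ sequences of loads in which none of these jobs is passed to the winner.

For the other sequences we also need to know $\sw$. Fix its value, and let $T^\circ$ be the smallest level $T$ at which a step of size $16T\sw$ from $q_b(T)$ reaches the last job. It is determined by the node and $\sw$, and $T_b\le T^\circ$. If a job of $i$ is passed to the winner at exponent $a$, then $q_b(T_a)\ge q_a(T_a)$ lies in the last block of $\B_{16T_a\sw}$. So $T^\circ\le T_a\le256T_b$. Each value of $\sw$ thus leaves at most nine values of $T_b$, and we again get $O(\log n)$ sequences.
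\end{proof}

Theorem~\ref{thm:block} follows from Lemmas~\ref{lem:block-apx}--\ref{lem:block-exits} and Theorem~\ref{thm:general}.

\section{Facility Location}
In scheduling, a machine that quits can be left idle and so shielded from whatever happens next. A facility affects every agent. We show that no finite number of cases overcomes this.

\begin{theorem}\label{thm:facility}
For all $k\geq1$ and $\varepsilon>0$, no $k$-case OSP mechanism for facility location is $(n-1-\varepsilon)$-approximate, even with arbitrary payments and on a suitable finite domain.
\end{theorem}
\begin{proof}
Suppose that there is such a mechanism. Let $\delta=\varepsilon/(n-1)<1$, $\Gamma=\lceil2/\delta\rceil+1$ and $N=2\Gamma^{k^2+1}$. Restrict all domains to $\{0,1,\dots,2N\}$. The outcome is not constant, so there is a first node $u$ at which two types diverge. All profiles are compatible with $u$. Let $i$ be the agent queried there. Two consecutive types $d,d+1$ diverge at $u$, and by symmetry we may assume that $d+1\le N$. The type $t=2N$ diverges at $u$ from some $b\in\{d,d+1\}$.

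When $i$ is at $z$ and all the others are at $y$, let $F(z,y)$ be the facility and let $C(z,y)$ be the truthful cost of $i$, net of payment. The optimum is $|z-y|$, so
\begin{equation}\label{eq:near}
|F(z,y)-y|\le(1-\delta)|z-y| .
\end{equation}
A type $z'$ that mimics $z$ has cost $C(z,y)+|z'-F(z,y)|-|z-F(z,y)|$. We use the positions $y=b+\Gamma^j$ for $j=1,\dots,k^2+1$.

For each of them, \eqref{eq:near} shows that $F(d,y)$ and $F(d+1,y)$ are at least $d+1$. Strategyproofness, applied in both directions, gives $C(d+1,y)=C(d,y)-1$. So type $d$ has cost $C(d,y)$ whether she is truthful or mimics $d+1$. This cost must then be constant within each case, and it takes at most $k$ values. Hence $k+1$ of the positions have the same value $C(d,y)=A$. Two of these, $y<y'$, lie in the same case for true type $t$ and deviation $b$.

By strategyproofness, $C(z+1,y)\ge C(z,y)-1$ for all $z$. If $z+1\ge y+1/\delta$, then $F(z+1,y)\le z$ by \eqref{eq:near}, and so $C(z+1,y)\ge C(z,y)+1$. Summing from $d$ to $t$, we get
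\[
C(t,y)\ge A+t+d-2y-2/\delta .
\]
Let $F=F(b,y')$. By \eqref{eq:near}, $b+\delta(y'-b)\le F\le2y'-b\le t$. So the cost of type $t$ for mimicking $b$ against $y'$ is
\[
C(b,y')+(t-F)-(F-b)=A+t+d-2F .
\]
As $y$ and $y'$ lie in the same case, it follows that $F\le y+1/\delta$. But $F-b\ge\delta\Gamma(y-b)>2(y-b)\ge(y-b)+1/\delta$, a contradiction.
\end{proof}

The bound is tight, because a dictatorship is OSP and $(n-1)$-approximate \citep{FV17}.

\section{Conclusions}
The linear loss of OSP mechanisms for machine scheduling comes from forbidding even one case distinction. Two cases reduce it to a polylogarithm, and logarithmically many reduce it to a constant, with no monitoring. For deterministic facility location the loss persists for any finite number of cases.

Several questions remain. For normalized mechanisms with two cases, the best ratio lies between $\Omega(\sqrt{\log n/\log\log n})$ and $O(\log^3n\log\log n)$. We do not know an efficiently computable table for the team mechanism, nor whether Theorem~\ref{thm:lower} holds when idle machines may be paid. It is also open whether polylogarithmically many cases suffice for ratio $1+\varepsilon$, and what can be achieved if the cases must also cover opponents who follow arbitrary strategies.

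\end{document}
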